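# A Constant-Factor Approximation for Parallel Token Swapping on Planar Graphs of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** In parallel token swapping, each vertex of a graph holds one labeled token, and a round swaps the tokens along the edges of a matching. The task is to carry out a given permutation in as few rounds as possible. Constant-factor approximations have been obtained for paths, cycles, subdivided stars and grids of bounded height. For planar graphs of bounded degree, which include grids with holes and common quantum architectures, the question has remained open.

We answer it affirmatively. (1) On every planar graph of maximum degree $\Delta$, a solution with $O(\mathrm{OPT}+\Delta^2\log^6\Delta)$ rounds can be found in expected polynomial time. (2) For bounded degree, a linear program determines $\mathrm{OPT}$ up to a constant factor. Both results rest on (3) a rounding theorem: in a planar graph of bounded degree, an integral circulation that is a fractional sum of short cycles with little overlap is also an integral sum of such cycles.

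## 1 Introduction

Rearranging labeled objects in a fully occupied network is a basic task in packet routing, multi-agent motion planning and quantum compilation. When there is no free space, the elementary operation is a swap of two neighbors, and disjoint swaps can run simultaneously. Alon, Chung and Graham [2] introduced this model as *routing via matchings*; it is also called *parallel token swapping*. On a quantum processor, the number of rounds is the depth of the SWAP circuit that permutes the qubits [9].

Much of the literature bounds the number of rounds for the worst permutation of a graph. A given permutation may need far fewer, and approximating its optimum $\mathrm{OPT}$ has proved difficult. Distances give little guidance: shifting all tokens of an $n$-cycle by one position takes $n-1$ rounds [5]. The reason is that a swap sends one token in each direction, so the routes of the tokens must cancel on every edge. In a graph with many holes, this couples all the routes.

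Bansal, Günlük and Shapley [5] obtained constant factors for cycles and subdivided stars. For grids of height $h$ they use $2\,\mathrm{OPT}+2h$ rounds. They leave more complex topologies, such as the heavy-hex lattice, for further research. All these lattices, with any pattern of defective sites, are planar and have bounded degree. This raises two questions.

1. Does parallel token swapping have a constant-factor approximation on planar graphs of bounded degree?
2. Is there an efficiently computable lower bound that is tight up to a constant factor on these graphs?

### 1.1 Our contributions

Both answers are positive.

1. We compute a schedule with $O(\mathrm{OPT}+\Delta^2\log^6\Delta)$ rounds on any planar graph of maximum degree $\Delta$ (Theorem 12). The hidden constant is absolute, and the number and sizes of the faces are unrestricted.
2. The guarantee holds against a linear relaxation, whose gap is therefore constant for bounded degree (Corollary 14).
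3. We show how to round a fractional sum of short cycles in a planar graph while preserving the sum *exactly* (Theorem 1).

The algorithm is randomized, but its output always meets the bound. We make no attempt to optimize constants.

### 1.2 Related work

Every permutation of a connected $n$-vertex graph can be routed in $3n$ rounds [2], and even in $3n/2+O(\log n)$ rounds [25]. Deciding whether three rounds suffice is NP-complete [4, 18], and the problem is NP-hard on subdivided stars [1]. Kawahara, Saitoh and Yoshinaka [18] achieve $\mathrm{OPT}+1$ on paths. Their result and those of [5] are the closest to ours that we know of. Minimizing the total number of swaps is a different problem, with a 4-approximation on all graphs [21].

If a cycle of tokens may rotate in one step, Demaine et al. [10] achieve a makespan proportional to the largest displacement on rectangular grids. As observed in [5], their algorithm depends on these rotations. Fekete et al. [14] obtain such a bound for scaled swarms that must stay connected. From these two papers we use the ideas of working on a graph of tiles, removing opposite flows between tiles by local exchanges, and handling a planar circulation through the nesting of its cycles.

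Our timing lemma adapts the hierarchical random delays of Leighton, Maggs and Rao [19], with the analysis by conditional expectations due to Rothvoß [23]. We add a guarantee that many crossings cancel. Our rounding theorem uses colorings with small monochromatic components [3, 12], the Gram–Schmidt walk [6], and the correspondence between short planar cycles and Gomory–Hu trees of the dual [15, 16].

### 1.3 Preliminaries

Let $G$ be a connected simple plane graph with $n$ vertices and maximum degree $\Delta\ge2$. A *configuration* is a permutation $\rho$ of the vertices, meaning that the token on $u$ has target $\rho(u)$. The vertex $u$ is *settled* if $\rho(u)=u$. A *schedule* is a sequence of rounds that settles all vertices, and its *makespan* is the number of rounds. *Efficiently* means in expected time polynomial in the input size and in the numerical parameters of the statement.

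Fix an orientation of the edges. For a walk $W$, the vector $[W]$ gives the number of forward minus backward traversals of each edge. A multiset of walks is *balanced* if these vectors sum to zero. Its *dilation* is the greatest length of a walk. Its *load at $v$* is the number of traversals of edges incident with $v$, and its *load* is the maximum over all $v$. *Paths* are simple, and *cycles* are directed, simple and of length at least three.

A *plan* for $\rho$ is a balanced multiset that consists of one walk from $u$ to $\rho(u)$ for every unsettled $u$, together with any number of closed walks. We *simplify* a multiset of walks by repeatedly detaching closed subwalks and discarding detached or spare closed walks of length at most two. This leaves paths and cycles, preserves the sum of the vectors $[W]$, and increases neither load nor dilation.

## 2 Rounding planar circulations

A *weighting* $x$ assigns nonnegative rational weights to cycles of $G$ and is given by listing its support. Its *ply* is $\max_v\sum_{\gamma\ni v}x_\gamma$. The ply of a set or multiset of cycles is defined with unit weights.

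**Theorem 1.** *Let $L\ge3$ be an integer. Let $x$ be a weighting of cycles of length at most $L$, with ply at most $L$, such that $z=\sum_\gamma x_\gamma[\gamma]$ is integral. We can efficiently find a multiset of cycles of length at most $2L$ with sum $z$ and ply*
$$O\big(L+\Delta\sqrt L\,\log^3(L\Delta)\big).$$

We work with functions on the faces of $G$. For such a function $\varphi$, let $\partial\varphi(e)$ be its value to the left of $e$ minus its value to the right. The winding number $\omega_\gamma$ of a cycle is $0$ outside and $\pm1$ inside, and $\partial\omega_\gamma=[\gamma]$. Put $\varphi_x=\sum_\gamma x_\gamma\omega_\gamma$. This function vanishes on the outer face, so it is integral whenever $\partial\varphi_x$ is.

For a set $\Gamma$ of cycles, a function is *$\Gamma$-measurable* if it agrees on any two faces that no cycle of $\Gamma$ separates. Sums and floors of such functions are again $\Gamma$-measurable.

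The proof takes four lemmas. The first repairs a bounded integral error in $\varphi_x$. The other three round $x$ so that only such errors arise.

### 2.1 Repairing bounded errors

**Lemma 2.** *Let $\Gamma$ be a set of cycles of length at most $L$, with union $U$. Let $\psi$ be integral and $\Gamma$-measurable, with $|\psi|\le K$. We can efficiently write $\partial\psi$ as a sum of cycles in $U$ of length at most $2L$ that use each edge $O(K\log L)$ times.*

*Proof.* Regard $\psi$ as a function on the faces of $U$. For a set $S$ of these faces, let $\delta(S)$ be its cut in the dual of $U$. The circulation $\partial 1_S$ is $\pm1$ on $\delta(S)$ and zero elsewhere, so it splits into edge-disjoint cycles of length at most $|\delta(S)|$.

Compute a Gomory–Hu tree of the dual [15]. This is a tree on the faces of $U$ such that, for any two faces, some edge of the tree path between them induces a minimum cut separating them. Contract all tree edges whose cut has more than $L$ edges. Each cycle of $\Gamma$ is a dual cut of size at most $L$, so it cannot separate two faces in the same node. Hence $\psi$ has a single value $\psi(X)$ on each node $X$.

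Root the tree, and let $S_X$ be the set of faces in the subtree of $X$. Then $|\delta(S_X)|\le L$. Working downwards, we declare one child of each inner node *heavy* and the others *light*. For $e\in\delta(S_X)$, let $c_X(e)$ count the light nodes $Y$ among $X$ and its ancestors with $e\in\delta(S_Y)$. We maintain
$$\Phi(X):=\sum_{e\in\delta(S_X)}\big((3/2)^{c_X(e)}-1\big)\le 2L. \tag{1}$$

At the root the sum is empty. For a child $Y$ of $X$, let $\mu(Y)$ be the part of $\Phi(X)$ contributed by edges that also lie in $\delta(S_Y)$. An edge of $\delta(S_X)$ has just one end in $S_X$, so $\sum_Y\mu(Y)\le 2L$. Declare a child with the largest $\mu(Y)$ heavy.

An edge of $\delta(S_Y)\setminus\delta(S_X)$ has both ends in $S_X$, so it lies in the cut of no proper ancestor of $Y$. Thus the heavy child has $\Phi(Y)=\mu(Y)\le2L$. A light child has $\mu(Y)\le L$, and therefore
$$\Phi(Y)=\tfrac32\mu(Y)+\tfrac12|\delta(S_Y)|\le2L.$$
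This proves (1). In particular, $c_X(e)\le c:=\log_{3/2}(2L+1)$.

Let $R_X=S_X\setminus S_{X'}$, where $X'$ is the heavy child of $X$, and let $R_X=S_X$ for a leaf. Then $|\delta(R_X)|\le2L$, and
$$\psi=\sum_X\psi(X)\Big(1_{R_X}-\sum_{Y\text{ light child of }X}1_{S_Y}\Big). \tag{2}$$

Fix an edge $e$. The nodes $X$ with $e\in\delta(S_X)$ form at most two upward paths, each containing at most $c$ light nodes. If $e\in\delta(R_X)$, then $X$ is the lowest node of such a path, the parent of a light node on it, or the parent of its highest node. Hence $e$ lies in the cuts of at most $4c+4$ sets in (2). Applying $\partial$ to (2) proves the lemma. ∎

### 2.2 Rounding within small clusters

Given a coloring of cycles, a *cluster* is a connected component of one color class, where cycles are adjacent if they share a vertex. The next lemma applies the method of [3] to this intersection graph.

**Lemma 3.** *A set of cycles of length at most $L$ and ply at most $P$ can be efficiently 4-colored so that each cluster has $O(L^2P^2)$ cycles.*

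*Proof.* Run breadth-first search in $G$. Put a cycle into *slab* $i$ if the least depth of its vertices is in $[iL,(i+1)L)$. All its vertices then have depth in $[iL,(i+2)L)$, so different slabs of equal parity are vertex-disjoint. It suffices to use two colors for each slab.

Any $2L$ consecutive layers of a planar graph have a tree decomposition of width $O(L)$, computable in polynomial time [13]. In its bags, replace each vertex by the cycles of the slab that pass through it. Since cycles are connected, this is a tree decomposition of their intersection graph. It has width $O(LP)$, and the intersection graph has maximum degree at most $LP$.

Given a tree decomposition of width $w$ of a graph of maximum degree $d$, one can find in polynomial time a *tree-partition* with parts of size $O(wd)$ [8, 11, 24]. This is a partition of the vertices, indexed by the nodes of a tree, in which each edge lies within one part or joins adjacent parts. Properly 2-color that tree. Each cluster then lies in a single part. ∎

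**Lemma 4.** *Let $x$ be a weighting of $N$ cycles of length at most $L$. We can efficiently round each weight up or down, obtaining $y$, such that $|\varphi_y-\varphi_x|$ on every face and $|\sum_{\gamma\ni v}(y_\gamma-x_\gamma)|$ at every vertex are $O(\sqrt L\log^2(NL))$.*

*Proof.* Let $U$ be the union of the cycles. Walk around a spanning tree of its dual, starting at the outer face. This gives a sequence $f_0,\dots,f_m$ that contains every face of $U$. By repeating the last face, we may assume that $m\le4NL$ is a power of two. Each edge is crossed at most twice, so each $\omega_\gamma$ changes at most $2L$ times along the sequence.

Define a vector $a_\gamma$ with two kinds of coordinates. For each dyadic interval $(s,t]\subseteq(0,m]$, it has the entry $\omega_\gamma(f_t)-\omega_\gamma(f_s)$. For each vertex $v$ of $U$, it has the entry $1$ if $v\in\gamma$ and $0$ otherwise. There are $O(NL)$ coordinates, and
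$$\|a_\gamma\|_2^2\le 2L(1+\log_2m)+L.$$

Given vectors $a_i$ of norm at most one and a point $p\in[0,1]^N$, the Gram–Schmidt walk [6] samples in polynomial time a point $q\in\{0,1\}^N$ for which $\sum_i(q_i-p_i)a_i$ is $O(1)$-subgaussian. Apply it, after scaling the vectors, to the fractional parts of the non-integral weights. By a union bound, with probability at least $1/2$ every coordinate of $\sum_\gamma(y_\gamma-x_\gamma)a_\gamma$ is $O(\sqrt L\log(NL))$ in absolute value. Repeat until this holds.

This gives the bound for vertices. Each value $(\varphi_y-\varphi_x)(f_t)$ is a sum of at most $1+\log_2m$ coordinates, which gives the bound for faces. ∎

### 2.3 Combining the clusters

The errors of the clusters are not integral, and they can accumulate when clusters surround one another. We deal with both issues by taking floors from the outside inwards.

**Lemma 5.** *Let $x$ be a weighting whose support $\Gamma$ consists of cycles of length at most $L$ and has ply at most $P$. Let $M$ be a positive integer, and put $K=\sqrt L\log^2(LP)/M$. We can efficiently write*
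$$\varphi_x=\varphi_{x'}+\eta+r$$
*with the following properties.*

1. *The weighting $x'$ is supported in $\Gamma$, its weights are multiples of $1/M$, and its ply exceeds that of $x$ by at most $O(K)$.*
2. *The function $\eta$ is integral, and $\partial\eta$ is given as a sum of cycles of length at most $2L$ with ply $O((K+1)\Delta\log L)$.*
3. *The function $r$ is $\Gamma$-measurable and takes values in $[0,4)$.*

*Proof.* Color $\Gamma$ by Lemma 3. In each cluster, apply Lemma 4 to $Mx$ and divide the result by $M$. This defines $x'$. Every vertex meets at most four clusters, so property 1 holds.

Fix a color. Let $\Gamma_1,\Gamma_2,\dots$ be its clusters, and let $U_1,U_2,\dots$ be their unions, which are connected and pairwise disjoint. Order them by non-increasing number of enclosed faces of $G$. Let $\varepsilon_i$ be the contribution of $\Gamma_i$ to $\varphi_x-\varphi_{x'}$. It is $\Gamma_i$-measurable, has absolute value $O(K)$, and vanishes in the outer face of $U_i$.

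For $j<i$, the graph $U_j$ lies in the outer face of $U_i$, as it would otherwise enclose fewer faces. The complement of that outer face is connected and misses $U_j$, so $\varepsilon_j$ is constant there. Thus $\varepsilon_1+\dots+\varepsilon_{i-1}$ has a constant value $\theta_i$ on all faces enclosed by $U_i$. It follows that on every face of $G$,
$$\eta_i:=\lfloor\varepsilon_1+\dots+\varepsilon_i\rfloor-\lfloor\varepsilon_1+\dots+\varepsilon_{i-1}\rfloor=\lfloor\theta_i+\varepsilon_i\rfloor-\lfloor\theta_i\rfloor;$$
on faces not enclosed by $U_i$, both expressions are zero.

So $\eta_i$ is integral, $\Gamma_i$-measurable and bounded by $O(K+1)$. Lemma 2 writes $\partial\eta_i$ as a sum of cycles in $U_i$ with ply $O((K+1)\Delta\log L)$. The $U_i$ are disjoint, so this bound holds for the whole color. By telescoping, $\sum_i\varepsilon_i-\sum_i\eta_i$ is the fractional part of $\sum_i\varepsilon_i$. It is $\Gamma$-measurable and takes values in $[0,1)$. Summing over the four colors gives $\eta$ and $r$. ∎

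*Proof of Theorem 1.* Let $\Gamma$ be the support of $x$. At most $\Delta^L$ distinct cycles of length at most $L$ pass through a vertex. Apply Lemma 5 with $P=\Delta^L$ and $M=(L\Delta)^3$, so that $K=O(1)$.

The resulting weighting $x'$ has ply $O(L)$, and its nonzero weights are at least $1/M$. Its support therefore has ply $O(L^4\Delta^3)$. Apply Lemma 5 again, to $x'$ with $M=1$. Now $K=O(\sqrt L\log^2(L\Delta))$, and the resulting weighting $x''$ is integral. Together the two applications give
$$\varphi_x=\varphi_{x''}+\eta+\eta'+(r+r').$$

All other terms are integral, so $r+r'$ is integral. It is also $\Gamma$-measurable with values in $[0,8)$. Lemma 2 writes $\partial(r+r')$ as a sum of cycles with ply $O(\Delta\log L)$. These cycles, those of $x''$, and those representing $\partial\eta$ and $\partial\eta'$ sum to $z$ and satisfy the stated bounds. ∎

## 3 Realizing plans by local exchanges

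We now turn a plan into a schedule. This step needs no bound on the degree.

**Theorem 6.** *Given a plan with load and dilation at most $T$ in a connected planar graph, we can efficiently compute a schedule of makespan $O(T)$.*

Moving tokens along their walks displaces other tokens. We time the moves so that the displaced tokens have a plan whose load is smaller by a constant factor, and then we repeat.

### 3.1 Timing the walks

A walk $X_0,\dots,X_\ell$ has $\ell+2$ *events*. Event $0$ is its *start*, event $i$ with $1\le i\le\ell$ is the *crossing* from $X_{i-1}$ to $X_i$, and event $\ell+1$ is its *end*. For $i\le\ell$, we also call event $i$ an *arrival* at $X_i$.

Suppose that events are assigned to integer *steps*. A *reversal* consists of a forward crossing of an edge in some step $s$ and a backward crossing of it in a step $s'>s$, such that no other crossing of this edge occurs in $[s,s']$. Distinct reversals share no crossing.

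**Lemma 7.** *There are absolute integer constants $B_0$ and $T_0$ such that the following holds for every integer $T\ge T_0$. Consider a balanced multiset of nontrivial paths and cycles in an oriented simple graph, with load at most $T$ and dilation at most $3T$. We can efficiently assign its events to steps $0,\dots,30T$ such that*

1. *consecutive events of a walk are one to three steps apart;*
2. *each vertex has at most $B_0$ arrivals per step;*
3. *the crossings that belong to no reversal have load at most $(1-\frac1{800})T$.*

*Proof.* Let $D_*$ be a large constant, and let $T_0$ be large in terms of $D_*$. Put $D_0=20T$ and $D_{j+1}=\lceil\sqrt{D_j}\rceil$. Let $h$ be the last index with $D_h\ge D_*$. Then $D_h<D_*^2$, and we may assume
$$\sum_{i=j}^hD_i\le2D_j\quad\text{for all }j,\qquad \sum_{j=0}^hD_j^{-1/4}\le\frac1{1600}.$$

**Random delays.** Each walk independently receives delay functions $\delta_0,\dots,\delta_h$. The function $\delta_0$ is a constant drawn uniformly from $\{0,\dots,D_0-1\}$. For $j\ge1$, draw the values of $\delta_j$ at the multiples of $D_j^2$ independently and uniformly from $\{0,\dots,D_j-1\}$, and interpolate linearly. The draws for $\delta_j$ are the *variables of level $j$*. Event $i$ is assigned to step $\lfloor\tau(i)\rfloor$, where
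$$\tau(i)=2i+\delta_0(i)+\dots+\delta_h(i).$$

For $j\geq 1$, the slope of $\delta_j$ is at most $1/D_j$ in absolute value, which gives property 1. Also $0\le\tau(i)-\delta_0\le10T$, so all steps are in range. Finally, $\delta_j(i)$ depends on at most two variables, one of which has coefficient at least $1/2$. Given all other variables, an event therefore falls into any specified step with probability at most $2/D_j$.

Let $A_{X,t}$ count the arrivals at $X$ in step $t$. There are at most $T$ arrivals at $X$ in total, so $\mathbb E[A_{X,t}]\le1$.

**Expected reversals.** Consider an edge with $m\ge1$ crossings in each direction. They belong to distinct walks, so their steps are independent. Each falls into any given step of $[10T,20T)$ with probability exactly $1/(20T)$.

Choose $5m$ disjoint *windows* of $w=2\lfloor T/m\rfloor$ consecutive steps in this range; note that $T\le mw\le2T$. A window is *good* if it contains exactly two crossings of the edge, a forward one and a strictly later backward one. This has probability
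$$m^2\binom w2\frac1{(20T)^2}\Big(1-\frac w{20T}\Big)^{2m-2}\ge\frac1{1600}\cdot\frac45=\frac1{2000}.$$
Let $Z_X$ count the good windows of all edges at $X$, and let $\ell_X$ be the load at $X$. Then $\mathbb E[Z_X]\ge\ell_X/800$.

**Fixing the levels.** We fix levels $0,\dots,h$ in order. Write $\mathbb E_j$ for expectation given the levels up to $j$. We maintain, for all $X$ and $t$,
$$\mathbb E_j[A_{X,t}]\le1+\sum_{i=1}^{j+1}D_i^{-1/4}\le2\qquad(j<h), \tag{3}$$
$$\mathbb E_j[Z_X]\ge\frac{\ell_X}{800}-T\sum_{i=0}^{j}D_i^{-1/4}\qquad(j\le h). \tag{4}$$
Both hold for $j=-1$. Assume that they hold for $j-1$, and draw level $j$ at random.

For $j<h$, the left side of (3) is a sum of independent contributions of the walks. Each is at most $4/D_{j+1}$, because a walk arrives at $X$ at most twice. By Chernoff's bound, (3) fails with probability at most
$$\exp\big(-D_{j+1}^{1/2}/24\big)\le\exp\big(-D_j^{1/4}/24\big).$$
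At most $T$ walks affect $Z_X$, and each changes it by at most $4$. By McDiarmid's inequality, (4) fails with probability at most $\exp(-T/(8\sqrt{D_j}))$.

Next we bound the dependencies. An arrival can contribute to $A_{X,t}$ only if its time, counting just the delays of levels below $j$, lies in $[t-2D_j,t+1)$. Every such arrival is certain to fall into one of the steps $t-2D_j,\dots,t+2D_j$. By (3) for $j-1$,
$$\text{at most }2(4D_j+1)\text{ arrivals can contribute to }A_{X,t}. \tag{5}$$
Hence a condition (3) depends on $O(D_j)$ variables of level $j$, while a condition (4) depends on $O(T)$ of them. Conversely, a variable affects $O(D_j^2)$ events, and therefore $O(D_j^3)$ conditions.

We use the theorem of Moser and Tardos [22]. Suppose that each condition $C$ has a weight $p_C\in(0,1)$ and fails with probability at most $p_C\prod(1-p_{C'})$, where the product runs over the other conditions sharing a variable with $C$. Then resampling satisfies all conditions after at most $\sum_C p_C/(1-p_C)$ expected resamplings.

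Give the conditions (3) weight $D_j^{-5}$ and the conditions (4) weight $D_0^{-5}\le D_j^{-5}$. For a condition with $s$ variables, the product is at least $\exp(-O(s/D_j^2))$. It therefore suffices that
$$e^{-D_j^{1/4}/24}\le D_j^{-5}e^{-O(1/D_j)}\qquad\text{and}\qquad e^{-T/(8\sqrt{D_j})}\le(20T)^{-5}e^{-O(T/D_j^2)}.$$
Both hold for $D_*\le D_j\le20T$ when $D_*$ and $T_0$ are large enough.

The conditions can be evaluated in polynomial time. Indeed, the variables of one event have at most $\prod_jD_j^2=T^{O(1)}$ joint values, and different walks are independent.

After the last level, (5) with $j=h$ gives property 2 with $B_0=8D_*^2+2$. Each good window contains a reversal. By (4), the remaining load at $X$ is at most
$$\ell_X-2Z_X\le\Big(1-\frac1{400}\Big)\ell_X+\frac T{800}\le\Big(1-\frac1{800}\Big)T,$$
which is property 3. ∎

For the rest of this section, put $B=4B_0$ and $\lambda=100B_0$. Enlarge $T_0$ so that $T_0\ge B+5$, and put $k=10T_0$. We assume $n\ge k$, since otherwise $O(1)$ rounds suffice.

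### 3.2 Tiles and lanes

We partition the vertices of $G$ into connected *tiles*, each with at least $k$ vertices and diameter at most $3k$. Contracting the tiles gives a simple planar graph $H$. Orient $H$ with outdegree at most five, which is possible because planar graphs are 5-degenerate.

An *exchange* transposes the tokens on two vertices in the same tile or in adjacent tiles. It takes $O(1)$ swaps within these tiles and restores all other tokens.

A plan *in $H$* is defined as before, except that the walk $W_u$ of an unsettled vertex $u$ leads from the tile of $u$ to the tile of $\rho(u)$. A *$T$-state* is a configuration with at most $3T$ unsettled vertices per tile, together with a plan in $H$ of load at most $T$ and dilation at most $\lambda T$.

**Lemma 8.** *Given a plan in $G$ with load and dilation at most $T$, we can efficiently choose the tiles and reach a $3kT$-state in $O(1)$ rounds.*

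*Proof.* Choose a maximal family of disjoint connected $k$-vertex sets, called *cores*. Each component $R$ of the remaining graph has fewer than $k$ vertices and is adjacent to a core. We call both cores and these components *pieces*.

Let $t(R,C)$ count the traversals between $R$ and a core $C$, and put $t(R)=\sum_Ct(R,C)\le kT$. View $R$ as a job of size $t(R)$. If $t(R)>0$, assign the fraction $t(R,C)/t(R)$ of it to $C$. Every core receives total size at most $kT$.

A fractional assignment can be made integral within its support while increasing each total by at most the largest job size [20]. Do so, and assign the components with $t(R)=0$ to arbitrary adjacent cores. Each core with its assigned components forms a tile. At most $3kT$ traversals between distinct pieces touch any one tile.

Within each piece, put every token whose target lies in that piece onto its target, by transpositions. This takes $O(1)$ rounds, and no token leaves its piece. The walk of every token that is still misplaced leaves its piece, so each tile has at most $3kT$ unsettled vertices. Projecting all walks to $H$ gives the required plan. ∎

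To execute a timing from Lemma 7 in $H$, we designate $B$ vertices of each tile as *lanes*. A *stay* of a walk in a tile is the closed interval of steps from an arrival to the next event. At most $4B_0=B$ stays in a tile contain any given step. By greedy interval coloring, we give each stay a lane so that intersecting stays have different lanes.

Events in the same step thus use different lanes, and each tile takes part in at most $B$ of them. They can be divided into $2B$ classes whose members involve disjoint tiles. If each event consists of $O(1)$ exchanges in its own tiles, a step takes $O(1)$ rounds.

**Lemma 9.** *Consider disjoint pairs of vertices, each with a walk in $H$ between the tiles of its two vertices. Suppose that the walks have load and dilation at most $T$, and that at most $T$ pairs lie within any one tile. We can efficiently transpose all pairs in $O(T)$ rounds, restoring every other token.*

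*Proof.* Exchange the pairs within a tile directly, and shorten the other walks to paths. Fix three disjoint choices of lanes, each with $B$ vertices in every tile. Every pair avoids one of the three choices. Working in three batches, we may therefore assume that no pair contains a lane.

Time the paths by Lemma 7 with parameter $\max(2T,T_0)$, adding their reverses for balance and discarding these afterwards. Consider the path of a pair $\{u,v\}$. Its start exchanges $u$ with its first lane. Each crossing exchanges its current lane with its next lane. Its end exchanges its last lane with $v$.

Let $g$ be the permutation of positions made by all starts and crossings. Those preceding the end of this path carry position $u$ to its last lane and fix $v$. The end is therefore the transposition $(u\,v)$ conjugated by them. Consequently, the whole execution equals the desired transpositions followed by $g$. Repeating the starts and crossings in reverse order undoes $g$. ∎

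### 3.3 Shortening the walks

We use two operations that preserve the multiset of traversals in a plan.

- **Merging at an unsettled vertex $u$.** Transpose $u$ and $v=\rho(u)$. This settles $v$, and $u$ receives the walk $W_uW_v$. If $u$ becomes settled too, this walk remains in the plan as a closed walk.
- **Splitting.** Suppose that $W_u=W'W''$, and that $a$ is a settled vertex in the tile where $W'$ ends. Transpose $u$ and $a$, and give them the walks $W'$ and $W''$, respectively. Likewise, a cycle can be split into two paths by transposing settled vertices in two of its tiles.

In each case, the transposed vertices are joined by part of a walk of the plan. Lemma 9 can therefore perform a whole batch of these operations, provided that they involve distinct walks and vertices.

**Lemma 10.** *From a $T$-state, we can efficiently reach in $O(T)$ rounds a configuration whose plan consists of nontrivial paths and cycles, with load at most $T$ and dilation at most $3T$. Each tile $X$ then has at most $\min(T,\lceil|X|/4\rceil+1)$ unsettled vertices.*

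*Proof.* Divide each nontrivial orbit of $\rho$ into groups of four consecutive vertices, with at most three left over. Choose one *leader* per group so that each tile $X$ contains at most $\lceil|X|/4\rceil$ leaders. Giving every group member weight $1/4$ is a fractional solution, so such a choice exists by integrality of flows. In each orbit of size two or three, choose an additional leader arbitrarily.

At most nine vertices lie between consecutive leaders of an orbit. In each of nine batches, merge at every leader $u$ for which $\rho(u)$ is not a leader. Afterwards only group leaders can be unsettled, and the dilation is at most $10\lambda T$.

Simplify the plan. While some unsettled vertex has a trivial path, merge there by an exchange within its tile. This takes $O(T)$ rounds and lengthens no walk.

On each walk of length $\ell>2T$, mark $\lfloor(\ell-1)/T\rfloor\ge2$ consecutive blocks of $T$ inner tiles, beginning with the first inner tile. Each block has $T$ distinct tiles, and each tile lies in at most $T$ blocks. By Hall's theorem, the blocks have distinct representative tiles.

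Split the walks at these representatives, using one settled vertex in each. This takes at most $10\lambda$ batches. All resulting parts are nontrivial paths of length at most $3T$. Since every unsettled vertex has a nontrivial path, the load bound leaves at most $T$ of them per tile. ∎

### 3.4 Reducing the load

**Lemma 11.** *For $T\ge T_0$, we can efficiently turn a $T$-state into a $T'$-state in $O(T)$ rounds, where $T'=\lfloor(1-\frac1{800})T\rfloor$.*

*Proof.* Apply Lemma 10, and time the resulting plan by Lemma 7. In each tile $X$, choose the following distinct settled vertices: $B$ lanes, a *twin* $u^*$ for each unsettled $u\in X$, and a *buffer* $\beta_e$ for each edge $e$ of $H$ oriented out of $X$. There is enough room, because
$$2(\lceil|X|/4\rceil+1)+B+5\le|X|.$$
We call the tokens initially on these vertices *helpers*. Execute the events as follows.

- The start of a path $W_u$ exchanges $u$ with its first lane. Its end exchanges its last lane with $\rho(u)^*$. The start and end of a cycle do nothing.
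- A crossing of $e$ from lane $a$ to lane $b$ exchanges $a$ with $\beta_e$, and then $\beta_e$ with $b$.

After the last step, exchange every $u$ with its twin $u^*$. All this takes $O(T)$ rounds.

A crossing carries the token on $a$, its *cargo*, to $b$. Lanes are reserved throughout a stay, so each walk keeps its cargo from start to end. Hence all originally misplaced tokens reach their targets. The cargo of a cycle is a helper, and it is returned to the tile where it was picked up. Only helpers remain misplaced, at most $T+B+5\le3T'$ per tile.

A crossing also moves the token on $\beta_e$ to $a$, and the token on $b$ to $\beta_e$. Both are helpers. Exactly one of them changes tile, in the direction opposite to the cargo. We call this a *passive move*. The passive moves of a helper form a walk in $H$ from its target tile to its final tile. The reverses of these walks use exactly the traversals of the old plan, so they form a plan for the new configuration.

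Now consider a reversal on an edge $e$ oriented from $X$ to $Y$. Its forward crossing moves a helper from $Y$ onto $\beta_e\in X$. That helper stays there until the backward crossing returns it to $Y$. These two passive moves are consecutive in its walk, so we can delete both. Doing this for every reversal preserves balance and reduces the load to at most $T'$.

Within one step, crossings of different edges use disjoint vertices, and each edge has at most $2B_0$ crossings. Thus the new dilation is at most $2B_0(30T+1)\le\lambda T'$. ∎

*Proof of Theorem 6.* Apply Lemma 8, and then repeat Lemma 11 until we have a $T_0$-state. The numbers of rounds form a geometric series with sum $O(T)$.

Apply Lemma 10 once more. Then split every path at all its inner tiles and every cycle at all its tiles. This takes $O(1)$ batches and needs at most $T_0$ settled vertices per tile, which are available because $k=10T_0$.

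Now every walk has length one. By balance, the tokens that must cross an edge of $H$ can be paired with those that must cross it in the opposite direction. Transpose these pairs by Lemma 9. Every token is then in its target tile, and $O(1)$ exchanges per tile complete the schedule. ∎

## 4 Schedules of near-optimal makespan

Let $\pi\ne\mathrm{id}$ be the given configuration. For a positive integer $T$, a *fractional $T$-plan* gives each vertex $u$ a probability distribution $(p_{u,Q})_Q$ on the walks $Q$ from $u$ to $\pi(u)$ of length at most $T$. We require the expected total load at each vertex to be at most $2T$, and
$$\sum_{u,Q}p_{u,Q}[Q]=0. \tag{6}$$

Let $T^*$ be the least $T$ for which a fractional $T$-plan exists. The trajectories of a schedule with $T$ rounds satisfy all these requirements, so $T^*\le\mathrm{OPT}$.

**Theorem 12.** *For every configuration on a connected planar graph of maximum degree $\Delta$, we can compute in expected polynomial time a schedule of makespan*
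$$O(T^*+\Delta^2\log^6\Delta)\le O(\mathrm{OPT}+\Delta^2\log^6\Delta).$$

### 4.1 Overview of the algorithm

The algorithm has four phases.

- **Phase 1 – Relaxation:** Find a fractional $T^*$-plan.
- **Phase 2 – Route selection:** Choose one walk per token, keeping the load low but ignoring balance.
- **Phase 3 – Balancing:** Restore balance by adding short cycles.
- **Phase 4 – Realization:** Convert the plan into a schedule.

### 4.2 Phase 1: Relaxation

Represent the distribution of $u$ as a unit flow from $(u,0)$ to $(\pi(u),T)$ in the time-expanded graph, with arcs for moving and for waiting. The load bounds and (6) are linear in these flows. Since $T^*\le\mathrm{OPT}\le3n$, we find $T^*$ by solving polynomially many linear programs of polynomial size. Flow decomposition gives distributions with polynomial support. From now on, write $T=T^*$.

### 4.3 Phase 2: Route selection

This phase uses the standard rounding argument of [7, 17].

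**Lemma 13.** *We can choose, in polynomial time, one walk $P_u$ from the support of each distribution so that the chosen walks have load at most $6T$.*

*Proof.* Suppose that $F>0$ of the variables are currently fractional. At most $F/2$ distributions contain such a variable. Call a vertex *critical* if the walks of the fractional variables, counted with unit weight, have load more than $4T$ there. The loads of one walk sum to at most $2T$, so fewer than $F/2$ vertices are critical.

Preserving the totals of the distributions and the expected loads at critical vertices imposes fewer than $F$ linear constraints. We can therefore move the fractional variables, subject to these constraints, until another one reaches $0$ or $1$. Repeat until all are integral. The expected load of a vertex is unchanged while it is critical, and it grows by at most $4T$ afterwards. ∎

### 4.4 Phases 3 and 4: Balancing and realization

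Return to the original distributions. For each $u$ and $Q$, follow $Q$ and then the reverse of $P_u$, and give this closed walk weight $p_{u,Q}$. These walks have length at most $2T$ and weighted load at most $2T+6T$. Simplifying them gives a weighting $x$ of cycles with ply at most $4T$. By (6),
$$\sum_\gamma x_\gamma[\gamma]=-\sum_u[P_u],$$
which is integral.

Theorem 1 with $L=4T$ replaces $x$ by a multiset of cycles with the same sum. Together with the walks $P_u$, these cycles form a plan for $\pi$. Its dilation is at most $8T$, and its load is
$$O\big(T+\Delta\sqrt T\log^3(T\Delta)\big).$$
If $T>\Delta^4$, this is $O(T)$. Otherwise $\log(T\Delta)=O(\log\Delta)$, and the inequality of arithmetic and geometric means bounds it by $O(T+\Delta^2\log^6\Delta)$. Applying Theorem 6 to this plan proves Theorem 12. ∎

Since $1\le T^*\le\mathrm{OPT}$, we obtain the answers to both questions of the introduction.

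**Corollary 14.** *For every fixed $\Delta$, parallel token swapping on planar graphs of maximum degree $\Delta$ has a constant-factor approximation in expected polynomial time. On these graphs $\mathrm{OPT}=\Theta(T^*)$, and $T^*$ is computable in deterministic polynomial time.*

## 5 Conclusions and further considerations

On planar graphs of bounded degree, the length, load and balance of fractional routes determine the optimal makespan up to a constant factor, and a matching schedule can be found efficiently. Three directions remain open.

### 5.1 Unbounded degree

Theorem 12 gives an absolute constant factor whenever $\mathrm{OPT}\ge\Delta^2\log^6\Delta$, but not for all planar instances. The degree enters only through Theorem 1, where it bounds the initial number of cycles through a vertex and converts edge usage into ply. A version of that theorem with ply $O(L)$ would give a constant factor on all planar graphs.

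### 5.2 Other surfaces

Our rounding uses the fact that every cycle bounds a set of faces. On a surface of higher genus, the errors in the homology classes of noncontractible cycles would also have to be repaired.

### 5.3 Smaller constants

The constants in our analysis are large, mainly because of Lemma 7. It would be useful to determine the actual gap between $T^*$ and $\mathrm{OPT}$ on the lattices used in quantum hardware.

## References

1. O. Aichholzer, E. D. Demaine, M. Korman, A. Lubiw, J. Lynch, Z. Masárová, M. Rudoy, V. Vassilevska Williams, N. Wein. Hardness of token swapping on trees. *ESA*, 2022.
2. N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7, 1994.
3. N. Alon, G. Ding, B. Oporowski, D. Vertigan. Partitioning into graphs with only small components. *J. Combin. Theory Ser. B* 87, 2003.
4. I. Banerjee, D. Richards. New results on routing via matchings on graphs. *FCT*, 2017.
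5. I. Bansal, O. Günlük, R. Shapley. Parallel token swapping for qubit routing. arXiv:2411.18581.
6. N. Bansal, D. Dadush, S. Garg, S. Lovett. The Gram–Schmidt walk: a cure for the Banaszczyk blues. *STOC*, 2018.
7. J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.
8. H. L. Bodlaender, C. Groenland, H. Jacob. On the parameterized complexity of computing tree-partitions. *Discrete Math. Theor. Comput. Sci.* 26(3), 2024.
9. A. M. Childs, E. Schoute, C. M. Unsal. Circuit transformations for quantum architectures. *TQC*, 2019.
10. E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, C. Scheffer. Coordinated motion planning: reconfiguring a swarm of labeled robots with bounded stretch. *SIAM J. Comput.* 48, 2019.
11. G. Ding, B. Oporowski. Some results on tree decomposition of graphs. *J. Graph Theory* 20, 1995.
12. V. Dujmović, L. Esperet, P. Morin, B. Walczak, D. R. Wood. Clustered 3-colouring graphs of bounded degree. *Combin. Probab. Comput.* 31, 2022.
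13. D. Eppstein. Subgraph isomorphism in planar graphs and related problems. *J. Graph Algorithms Appl.* 3, 1999.
14. S. P. Fekete, P. Kramer, C. Rieck, C. Scheffer, A. Schmidt. Efficiently reconfiguring a connected swarm of labeled robots. arXiv:2209.11028.
15. R. E. Gomory, T. C. Hu. Multi-terminal network flows. *J. SIAM* 9, 1961.
16. D. Hartvigsen, R. Mardon. The all-pairs min cut problem and the minimum cycle basis problem on planar graphs. *SIAM J. Discrete Math.* 7, 1994.
17. R. M. Karp, F. T. Leighton, R. L. Rivest, C. D. Thompson, U. V. Vazirani, V. V. Vazirani. Global wire routing in two-dimensional arrays. *Algorithmica* 2, 1987.
18. J. Kawahara, T. Saitoh, R. Yoshinaka. The time complexity of permutation routing via matching, token swapping and a variant. *J. Graph Algorithms Appl.* 23, 2019.
19. F. T. Leighton, B. M. Maggs, S. B. Rao. Packet routing and job-shop scheduling in O(congestion + dilation) steps. *Combinatorica* 14, 1994.
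20. J. K. Lenstra, D. B. Shmoys, É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Program.* 46, 1990.
21. T. Miltzow, L. Narins, Y. Okamoto, G. Rote, A. Thomas, T. Uno. Approximation and hardness of token swapping. *ESA*, 2016.
22. R. A. Moser, G. Tardos. A constructive proof of the general Lovász local lemma. *J. ACM* 57, 2010.
23. T. Rothvoß. A simpler proof for O(congestion + dilation) packet routing. *IPCO*, 2013.
24. D. R. Wood. On tree-partition-width. *European J. Combin.* 30, 2009.
25. L. Zhang. Optimal bounds for matching routing on trees. *SIAM J. Discrete Math.* 12, 1999.
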